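# Lee-Yang analysis of the ordering transition of two-dimensional deformed Affleck-Kennedy-Lieb-Tasaki states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor network calculations indicate that the deformed spin-2 AKLT states on the square lattice order through a second-order transition. We prove this in an explicit wedge of the parameter plane that joins the AKLT point to the ordered phase and contains all the states $e^{\kappa\sum_v(S^z_v)^2}|\mathrm{AKLT}\rangle$ with $\kappa\ge0$. In the wedge, the norm in a magnetic field obeys a Lee-Yang circle theorem. The free energy is continuously differentiable in the interior of the wedge, so no transition there has latent heat. At the boundary of the AKLT phase the susceptibility and the correlation length both diverge, the latter with exponent $\nu\ge1/2$. The Ising values of the exponents are not derived.

## I. Introduction

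Local deformations of the Affleck-Kennedy-Lieb-Tasaki (AKLT) state [1] give exact wave functions that pass through phase transitions. On the square lattice, Niggemann, Klümper and Zittartz [2] introduced a family with two parameters $(a_1,a_2)$ and found a transition from the disordered AKLT phase to an ordered phase. The order is Néel or ferromagnetic (FM), depending on the bond state. Pomata, Huang and Wei [3] traced the critical line and identified Ising conformal data on it. The one-parameter "nematic" subfamily was studied in Refs. [4,5].

Huang, Lu and Chen [6] then carried out a finite-size scaling analysis of the moments, the correlations and the Binder ratio. Using sizes up to $L=512$, they concluded that the AKLT-FM transition is of second order with Ising exponents.

All of this evidence is numerical, and finite sizes cannot exclude a weakly first-order transition. The rigorous results that we know of concern points away from a transition. Kennedy, Lieb and Tasaki [7] proved exponential decay at the AKLT point, and Grover [8] recently certified exponential decay for another tensor network state. For the Ising model, the divergence of the correlation length follows from correlation inequalities [9], but no such inequalities are known for the doubled tensor network considered here.

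In this work we determine the order of the transition rigorously, in the thermodynamic limit. We prove a circle theorem in an explicit wedge $\mathcal W$ (Theorem 1). We deduce that there is no latent heat anywhere in its interior (Theorem 2), and that the correlation length and susceptibility diverge on leaving the AKLT phase (Theorem 3). The wedge crosses the critical line of Refs. [2,3,6] near $(a_1,a_2)=(1.28,2.93)$, according to the numerical estimate of Ref. [5]. It does not contain the particular cuts scanned in Ref. [6].

Several ingredients are borrowed. The circle theorem [10] is proved by Asano contraction [11], which was recently formulated for tensor networks in Ref. [12]. We also use Ruelle's criterion for Lee-Yang polynomials [13], the Rayleigh inequality for stable polynomials [14], and the derivation of exponential decay from analyticity in the field [15]. The bound $U_2\le3$ for Lee-Yang systems is Newman's [16]. For the planar Ising model, the Lee-Yang gap and the mass gap were compared in Ref. [17]. For the Blume-Capel model, the link between the circle theorem and the order of the transition is discussed in Ref. [18].

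Section II sets up the model and proves the circle theorem. Section III rules out latent heat, and Sec. IV proves the divergences. Section V discusses what remains open. The Appendix contains the estimates in a field.

## II. Model and Method

We work on the $L\times L$ torus, with $L\ge4$ even and $N=L^2$. We write $|x|$ for the maximum-norm distance from the origin. We choose the bond state that makes the ordered phase ferromagnetic. A rotation of one sublattice turns it into the singlet, and turns FM order into Néel order.

Place a spin $\sigma_e=\pm1$ on every link and set $s_v=\frac12\sum_{e\ni v}\sigma_e$. The deformed state is
$$|\Psi\rangle=\sum_\sigma\prod_v a_{|s_v|}\,|\{s_v\}\rangle,\qquad a_0=1 .$$
Put $u=a_1^2$ and $t=a_2^2$, and let $w(0)=1$, $w(\pm1)=u$, $w(\pm2)=t$. The AKLT point is $(u,t)=(3/2,6)$. The norm is
$$Z=\langle\Psi|\Psi\rangle=\sum_{\sigma,\sigma'}\prod_v w(s_v)\,\delta_{s_v,s'_v}. \tag{1}$$
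The summands define a probability measure. Its average $\langle\cdot\rangle$ reproduces the quantum expectation of any function of the $S^z_v=s_v$. We write
$$M=\sum_vs_v=\sum_e\sigma_e,\qquad C_L(x)=\langle s_0s_x\rangle,\qquad \chi_L=\frac{\langle M^2\rangle}{N},\qquad U_2=\frac{\langle M^4\rangle}{\langle M^2\rangle^2}.$$

Cut the torus along two opposite lines that bisect links. Given $(\sigma,\sigma')$ on the cut links, the two halves are independent mirror images. The measure is therefore reflection positive, and the chessboard estimate [19] holds for functions $G_v\ge0$:
$$\Big\langle\prod_vG_v(s_v)\Big\rangle\le\prod_v\Big\langle\prod_xG_v(s_x)\Big\rangle^{1/N}. \tag{2}$$

**The wedge.** The relevant object is the vertex polynomial
$$p(z)=\sum_{k=0}^4\binom4k^2w(2-k)z^k=t+16uz+36z^2+16uz^3+tz^4 .$$
Writing $p=t(1+cz+z^2)(1+c'z+z^2)$ gives $c+c'=16u/t$ and $cc'=36/t-2$. The zeros lie on the unit circle exactly when $c,c'\in[-2,2]$. For $u,t>0$ this is the region
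$$\mathcal W=\Big\{t\ge6,\quad 32u^2\ge t(18-t),\quad 16u\le t+18\Big\},$$
whose tip is the AKLT point. In $\mathcal W$ we can write
$$p(z)=t\prod_{j=1}^4(1+e^{i\phi^0_j}z),\qquad \phi^0=(\alpha,-\alpha,\beta,-\beta),\quad 0\le\alpha\le\beta<\pi. \tag{3}$$
In the interior $\mathcal W^\circ$ the four zeros are simple. We measure the distance between parameter points by $\rho(a,a')=\max(|\alpha-\alpha'|,|\beta-\beta'|)$.

The nematic state $e^{\kappa\sum_v(S_v^z)^2}|\mathrm{AKLT}\rangle$ has $u=3q/2$ and $t=6q^4$, where $q=e^{2\kappa}$. The last two conditions in $\mathcal W$ become $(q^2-1)^2(q^2+2)\ge0$ and $q^4-4q+3\ge0$. Hence this state lies in $\mathcal W^\circ$ for every $\kappa>0$.

**The circle theorem.** Call a weight $A(\sigma)$ *Lee-Yang* if $\sum_\sigma A(\sigma)\prod_{e:\sigma_e=-1}\eta_e\neq0$ whenever all $|\eta_e|<1$. We use two classical facts.

* *Asano contraction* [11]. If $A+Bx+Cy+Dxy\ne0$ for $|x|,|y|<1$, then $A+D\eta\ne0$ for $|\eta|<1$. In particular, a product of Lee-Yang weights is Lee-Yang.
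* *Grace-Walsh-Szegő theorem* [20]. If a symmetric multi-affine polynomial takes a value with all its variables in the open unit disk, then it takes the same value with all of them equal to one point of that disk.

**Theorem 1.** *Let the parameters lie in $\mathcal W$, possibly varying from site to site. Then $\langle e^{\sum_vh_vs_v}\rangle\neq0$ whenever all $\operatorname{Re}h_v>0$, and the distribution of $\sigma$ is a Lee-Yang weight.*

*Proof.* Give each site four ket variables $x$, four bra variables $x'$ and four auxiliary variables $\zeta$. With $e_k$ the elementary symmetric polynomials, consider
$$\sum_{k=0}^4\binom4k^{-2}e_k(x)\,e_k(x')\,e_k(\zeta).$$
If the variables within each group are equal, this is $(1+xx'\zeta)^4$. By the Grace-Walsh-Szegő theorem it has no zero in the open polydisk.

Multiply these polynomials over all sites. On each link, contract the two ket variables to $\eta_e$ and the two bra variables to $\eta'_e$. With $k_v=2-s_v$, the result is
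$$Q=\sum_{\sigma,\sigma'}\ \prod_{\sigma_e=-1}\eta_e\prod_{\sigma'_e=-1}\eta'_e\ \prod_v\delta_{s_v,s'_v}\binom4{k_v}^{-2}e_{k_v}(\zeta_v),$$
and $Q$ has no zero in the open polydisk.

We have $Q=1$ if all $\zeta$ vanish, and also if all $\eta$ vanish. By Hurwitz's theorem, we may therefore put all the other variables on the unit circle in either case.

By Eq. (3), the choice $\zeta_{v,j}=e^{i\phi^0_{v,j}}z_v$ turns the vertex factor into $w(s_v)z_v^{k_v}/t$. Taking $\eta=\eta'=1$ and $z_v=e^{-h_v}$ proves the first claim. Taking $\eta'=z=1$ proves the second. ∎

From now on $\eta=\eta'=1$. Define a function of $4N$ angles,
$$F(\phi)=e^{-\frac i2\sum_j\phi_j}\,Q(\zeta=e^{i\phi}).$$
It is real for real $\phi$, by spin-flip symmetry. It has no zero when all $\operatorname{Im}\phi_j>0$, and it satisfies $\partial_j^2F=-F/4$. Moreover,
$$F(\phi^0_{v,j}+y_v)\propto\big\langle e^{i\sum_vy_vs_v}\big\rangle. \tag{4}$$
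Thus deforming the state and applying an imaginary field are both real translations of the argument of one function.

Let $B$ be the whole torus or a box $B_R=\{|x|\le R\}$ with $2R+2<L$. Let $\Delta_B$ be the first positive zero of $y\mapsto\langle\cos(y\sum_{v\in B}s_v)\rangle$, capped at 1 for convenience. The next two lemmas allow site-dependent parameters in $\mathcal W$.

**Lemma 1.**

*(i) We have $\langle s_xs_y\rangle\ge0$, $\langle s_x^2\rangle\ge1$, and*
$$\frac1{\Delta_B}\le2\max_{x\in B}\sum_{y\in B}\sqrt{\langle s_xs_y\rangle}. \tag{5}$$

*(ii) Moving the parameters at the sites of $B$ by a distance at most $\rho$ changes $\Delta_B$ by at most $\rho$.*

*Proof.* Put $\ell_i=\partial_i\log F$ and $D_{ij}=-\partial_i\partial_j\log F$. If all $\operatorname{Im}\phi_j>0$, then $Q$ as a function of $\zeta_i$ is proportional to $1-\gamma\zeta_i$ with $|\gamma|\le1$. Hence
$$\ell_i=-\frac i2\,\frac{1+\gamma\zeta_i}{1-\gamma\zeta_i}$$
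has negative imaginary part. Since $\ell_i$ is real for real $\phi$, it follows that $D_{ij}\ge0$ at every real point where $F\ne0$.

At such points we claim that
$$|\partial_kD_{ij}|\le2\sqrt{D_{ij}D_{ik}D_{kj}}. \tag{6}$$
Suppose first that $k\ne i,j$. Shifting $\phi_k$ by $\tau$ multiplies $F$ by $\cos(\tau/2)(1+\lambda\ell_k)$, where $\lambda=2\tan(\tau/2)$. The shift therefore changes $D_{ij}$ into
$$D_{ij}+\theta\,\partial_kD_{ij}+\theta^2D_{ik}D_{kj},\qquad\theta=\frac{\lambda}{1+\lambda\ell_k}.$$
This quadratic is nonnegative for a dense set of real $\theta$, so its discriminant gives Eq. (6). If instead $k=i$, then $D_{kk}=\frac14+\ell_k^2$ and $\partial_kD_{kj}=-2\ell_kD_{kj}$, which again gives Eq. (6). The case $k=j$ is the same.

(i) Restrict the indices to the sites of $B$ and shift all their angles by $y$. Let $g_{ij}=\sqrt{D_{ij}}$ and $X(y)=\max_i\sum_jg_{ij}$. Apply Eq. (6) to $\sqrt{D_{ij}+\epsilon}$, integrate, and let $\epsilon\to0$. Up to the first zero of $F$ this gives
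$$X(y)\le X(0)+\int_0^yX^2,\qquad\text{hence}\qquad X(y)\le\frac{X(0)}{1-yX(0)}.$$
Since $\partial_y^2\log F=-\sum_{ij}D_{ij}$, the function $F$ cannot vanish for $y<1/X(0)$.

By Eq. (4), $\langle s_xs_y\rangle$ is the sum of $D_{ij}(\phi^0)$ over the four indices $i$ at $x$ and the four indices $j$ at $y$. Together with $D_{ij}\ge0$ and $D_{ii}\ge\frac14$, this gives the first two claims. The Cauchy-Schwarz inequality bounds $X(0)$ by the right side of Eq. (5).

(ii) Suppose that $F\neq0$ on the open cube of radius $r<\Delta_B$ around $\phi^0$, in the variables belonging to $B$. There each $\ell_i$ is nonincreasing in every variable. It is therefore bounded by its values on the main diagonal, whose closure is free of zeros. So $\log F$ is bounded on the cube, and $F\ne0$ on a slightly larger cube.

It follows that the open cube of radius $\Delta_B$ is free of zeros. Moving its center by at most $\rho$ thus lowers $\Delta_B$ by at most $\rho$. Exchanging the two centers completes the proof. ∎

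Now apply a field $h$ on $B$ and put $z=e^{-h}$. Let $\mu(h)$ be the expectation of $s_0$, let $C_x(h)$ be the connected correlation of $s_0$ and $s_x$ for $x\in B$, and let $\chi_B=\sum_{x\in B}C_x(0)$.

**Lemma 2.** *Let $0<\delta\le\Delta_B$.*

*(i) There are $\nu_l\ge0$ with $\sum_l\nu_l=4$, and angles $\Delta_B\le|y_l|\le\pi$, such that*
$$\mu(h)=\frac12\sum_l\nu_l\,\frac{1+ze^{iy_l}}{1-ze^{iy_l}}. \tag{7}$$
*The function $C_x$ is bounded on compact subsets of $\Omega_\delta=\{\operatorname{Re}h>0\}\cup\{|h|<\delta/2\}$, by constants that depend only on $\delta$ and the subset.*

*(ii) We have $C_x=O(z^{|x|})$. If $B\supseteq B_R$, the Taylor coefficients in $z$ of $\mu$ and $C_x$ up to order $R$ depend only on the parameters in $B_R$.*

*(iii) We have $\chi_B\le5/\delta^2$ and*
$$\sum_{x\in B,\ |x|\ge r}C_x(0)\le20\,\chi_B\,e^{-r\delta/24}. \tag{8}$$

The proof is given in the Appendix.

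## III. AKLT-FM transition: absence of latent heat

**Theorem 2.** *The free energy $f=\lim_{L\to\infty}N^{-1}\log Z$ exists in $\mathcal W$ and is continuously differentiable in $\mathcal W^\circ$. Consequently the densities of sites with $|S^z|=1$ and $|S^z|=2$ have thermodynamic limits in $\mathcal W^\circ$, and these limits are continuous in $(a_1,a_2)$.*

The idea is that a jump at zero field could be moved to a positive field by a weak block interaction, where the circle theorem forbids it. We first show that the circle theorem survives such an interaction.

**Lemma 3.** *Fix a point of $\mathcal W^\circ$ and tile the torus by $R\times R$ blocks $b$. Let $V=\sum_bV_b$, where the $V_b$ are translates of one real, spin-flip invariant function of the $s_v$ in a block. For sufficiently small real $\varepsilon$, uniformly in $L$, we have $\langle e^{\varepsilon V+hM}\rangle\ne0$ whenever $\operatorname{Re}h>0$.*

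*Proof.* Choose $J>0$ so small that the weights $w(s)e^{-2Js^2}$ still lie in $\mathcal W$. Up to a constant, the factor $e^{2Js_v^2}$ is an Ising coupling $J$ between each pair of links at $v$.

In each block, select a spanning tree of these couplings on the links that touch the block. Each single coupling is a Lee-Yang weight. By Theorem 1 and the product rule, it suffices to show that $e^{\varepsilon V_b}$ times the tree weight is Lee-Yang.

Let $A(\eta)$ be the generating polynomial of this weight with the root spin fixed to $+1$. At $\varepsilon=0$, summing from the leaves toward the root gives
$$A\propto\prod_{e\ne\mathrm{root}}(1+\tau r_e),\qquad r_e=\eta_e\prod_{e'\text{ child of }e}\frac{\tau+r_{e'}}{1+\tau r_{e'}},\qquad\tau=e^{-2J}.$$
On the closed polydisk, $|r_e|\le1$ by induction. So $A$ has no zero there, and this persists for small $\varepsilon$.

By spin-flip symmetry, the polynomial with root spin $-1$ is $A^*(\eta)=A(1/\eta)\prod_{e\neq\mathrm{root}}\eta_e$. We have $|A^*|=|A|$ when all $|\eta_e|=1$, so $|A^*|\le|A|$ on the polydisk by the maximum principle. Therefore $A+\eta_{\rm root}A^*\neq0$ for $|\eta_{\rm root}|<1$. ∎

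*Proof of Theorem 2.* By Eq. (7), Lemma 2(ii) and Vitali's theorem, the torus magnetization $\mu(h)$ converges for $h>0$. The identity
$$N^{-1}\log\big(Z\langle e^{hM}\rangle\big)=2h+\log t+\int_h^\infty(2-\mu)\,dh'$$
and dominated convergence show that the free energy exists for all $h\ge0$.

Fix a point of $\mathcal W^\circ$, and let $O_v$ be the indicator of $|s_v|=1$ or of $|s_v|=2$. Define
$$P(\lambda,h)=\lim_{L\to\infty}N^{-1}\log\big\langle e^{\lambda\sum_vO_v+hM}\big\rangle,\qquad\Phi(\lambda,h)=\lim_{\varepsilon\downarrow0}\frac{P(\varepsilon\lambda,\varepsilon h)}{\varepsilon}.$$
The first limit exists for small real $\lambda$. The second exists for all real $\lambda$ by convexity, and is Lipschitz in $h\ge0$. The numbers $\Phi(\pm1,0)$ are the one-sided derivatives of $f$, so we must show that $\Phi(1,0)+\Phi(-1,0)=0$.

Let $\mathcal H$ be the class of functions $G$ on $(0,\infty)$ such that $0\le G'\le2$ and $G'$ extends holomorphically to $\operatorname{Re}h>0$ with nonnegative real part. A finite-volume free energy that obeys the circle theorem lies in $\mathcal H$. The class is closed under the rescaling $G\mapsto G(\varepsilon\,\cdot)/\varepsilon$ and, by Montel's theorem, under pointwise limits. Its members are real analytic. In particular, $\Phi(\lambda,\cdot)\in\mathcal H$.

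*Step 1: $\Phi(\lambda,h)-\Phi(0,h)$ does not depend on $h$.* Fix real $\lambda$ and $c$, and take
$$V_b=\max\Big\{0,\ \sum_{v\in b}(\lambda O_v-c)\Big\}.$$
The functions $N^{-1}\log\langle e^{\varepsilon V+hM}\rangle$ are convex and uniformly Lipschitz in $(\varepsilon,h)$. Let $P_R(\varepsilon,h)$ be their limit along a subsequence of sizes divisible by $R$. By Lemma 3,
$$\Phi_R(h)=\lim_{\varepsilon\downarrow0}\frac{P_R(\varepsilon,\varepsilon h)}{\varepsilon}$$
belongs to $\mathcal H$. Since $V\ge0$ and $V\ge\sum_v(\lambda O_v-c)$, we have
$$\Phi_R(h)\ge\Phi_{\max}(h):=\max\{\Phi(0,h),\ \Phi(\lambda,h)-c\}.$$

For an upper bound, use $e^{\varepsilon V_b}\le1+\exp[\varepsilon\sum_{v\in b}(\lambda O_v-c)]$ and expand the product over blocks. This gives $2^{N/R^2}$ terms. By Eq. (2), each term is at most the larger of the two homogeneous ones. Convexity then gives, for every small $\varepsilon>0$ and every $R$,
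$$\Phi_R(h)\le\frac{P_R(\varepsilon,\varepsilon h)}\varepsilon\le\frac{\log2}{\varepsilon R^2}+\max\Big\{\frac{P(0,\varepsilon h)}\varepsilon,\ \frac{P(\varepsilon\lambda,\varepsilon h)}\varepsilon-c\Big\}.$$
Let $R\to\infty$ and then $\varepsilon\downarrow0$. We obtain $\Phi_R\to\Phi_{\max}$, so $\Phi_{\max}$ is real analytic.

If $\Phi(\lambda,h)-\Phi(0,h)$ were not constant, we could choose $c$ strictly between two of its values. Then $\Phi_{\max}$ would agree with each of two different analytic functions on an open interval, which is impossible. By continuity at $h=0$,
$$\Phi(\lambda,h)-\Phi(0,h)=\Phi(\lambda,0). \tag{9}$$

*Step 2: $\Phi(\lambda,0)$ is odd in $\lambda$.* The zeros of $p$ are simple, so a small complex tilt $\lambda$ moves them by $O(|\lambda|)$. There is thus a $c_0>0$ such that, for $0<h\le1$ and $|\lambda|<c_0h$, the corresponding variables $\zeta$ in Theorem 1 stay in the open unit disk.

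On this disk in $\lambda$, the function
$$N^{-1}\log\frac{\langle e^{\lambda\sum_vO_v+hM}\rangle}{\langle e^{hM}\rangle}$$
is holomorphic, vanishes at $\lambda=0$, and has real part at most $c_0h$. The Borel-Carathéodory inequality gives a constant $K$ such that
$$|P(\lambda,h)+P(-\lambda,h)-2P(0,h)|\le K\lambda^2/h\qquad\text{for real }|\lambda|\le c_0h/2 .$$
This bound is homogeneous, so it holds for $\Phi$ at every $h>0$. Setting $\lambda=1$, using Eq. (9) and letting $h\to\infty$ gives $\Phi(1,0)+\Phi(-1,0)=0$.

Thus $f$ is a convex function of $(\log u,\log t)$ whose two partial derivatives exist on an open set. Such a function is continuously differentiable. By convexity, the finite-volume derivatives, which are the two densities, converge to those of $f$. ∎

## IV. AKLT-FM transition: divergence of the correlation length

Write $\Delta_L$ for $\Delta_B$ when $B$ is the whole torus. Define the Lee-Yang gap and the disordered region by
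$$\Delta=\liminf_{L\to\infty}\Delta_L,\qquad\mathcal D=\{a\in\mathcal W:\Delta(a)>0\}.$$

**Theorem 3.**

*(a) We have $|\Delta(a)-\Delta(a')|\le\rho(a,a')$, so $\mathcal D$ is open in $\mathcal W$. A point belongs to $\mathcal D$ if and only if $C_L(x)$ decays exponentially, uniformly in $L$.*

*(b) The AKLT point lies in $\mathcal D$. If $t/\max(1,u)$ exceeds an absolute constant, the state has long-range order.*

*(c) In $\mathcal D$ the limit $C=\lim_LC_L$ exists. The correlation length, defined by $1/\xi=-\limsup_n n^{-1}\log C(n,0)$, satisfies*
$$\xi\le\frac{24}\Delta,\qquad1+2\xi\ge\frac1{6\sqrt\Delta}. \tag{10}$$

*(d) Let $a_*$ be a boundary point of $\mathcal D$ relative to $\mathcal W$. Then*
$$1+2\xi(a)\ge\tfrac16\,\rho(a,a_*)^{-1/2}\qquad\text{for all }a\in\mathcal D .$$
*Moreover, $\chi_{L_n}(a_n)\to\infty$ whenever $a_n\to a_*$ in $\mathcal W$ and $L_n\to\infty$.*

*(e) Throughout $\mathcal W$ and for every $L$, we have $0\le3-U_2\le7/(L\Delta_L)^2$.*

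*Proof.* (a) The Lipschitz bound is Lemma 1(ii). Uniform exponential decay implies $\Delta>0$ by Eq. (5). The converse follows from Lemma 2(iii).

(b) Kennedy, Lieb and Tasaki [7] proved that the two-point function of the spin-2 AKLT state on the periodic square lattice decays exponentially, uniformly in the size. So the AKLT point lies in $\mathcal D$.

For the second claim, call a site bad if $|s_v|\neq2$. The sum (1) has at most $16^N$ terms, and $Z\ge t^N$. By Eq. (2), any $n$ given sites are all bad with probability at most $(16\max(1,u)/t)^n$. Neighboring sites cannot carry the values $2$ and $-2$, so such sites are always separated by contours of bad sites. When $t/\max(1,u)$ is large, the Peierls argument gives $C_L(x)\ge1$ for all $x$ and $L$.

(c) Lemma 2(i), Lemma 2(ii) and Vitali's theorem give convergence on $\Omega_\delta$ for $\delta<\Delta$, and in particular at $h=0$. Equation (8) gives the upper bound on $\xi$.

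Reflection positivity of a limit state [19] gives $C(n,m)=(v_0,T^{n-1}v_m)$ for $n\ge1$. Here $T$ is a self-adjoint contraction. The vectors $v_m$ are vertical translates of $v_0$, and they share one spectral measure, of mass $C(1,0)\le4$. By the definition of $\xi$, this measure is supported in $[-e^{-1/\xi},e^{-1/\xi}]$.

The Cauchy-Schwarz inequality and lattice symmetry now give $C(x)\le4e^{-(|x|-1)/\xi}$ for $x\neq0$. Therefore
$$\sum_x\sqrt{C(x)}\le2+\sum_{n\ge1}16n\,e^{-(n-1)/2\xi}\le18(1+2\xi)^2 .$$
By Eq. (8), dominated convergence applies in Eq. (5). This yields $1/\Delta\le36(1+2\xi)^2$.

(d) Since $\Delta(a_*)=0$, part (a) gives $\Delta(a)\le\rho(a,a_*)$. The bound on $\xi$ follows from Eq. (10).

Suppose that $\chi_{L_n}(a_n)\le K$ along a subsequence. Passing to a further subsequence, the correlations converge pointwise to a function $C_*$ with $\sum_xC_*(x)\le K$. Put
$$Y(R)=\sum_{|x|\le R}\sqrt{C_*(x)} .$$
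Summability and the Cauchy-Schwarz inequality give $Y(R)=o(R)$. We first show that $Y$ is bounded.

Apply Eqs. (5) and (8) to the box $B_R$ in the $n$th torus, and let $n\to\infty$. This gives
$$\sum_{R/2<|x|\le R}C_*(x)\le20K\,e^{-R/(96\,Y(2R))},$$
and hence
$$Y(R)\le Y(R/2)+3R\sqrt{20K}\;e^{-R/(192\,Y(2R))}.$$
Let $d_k=\sup_{j\ge k}2^{-j}Y(2^j)$, which decreases to zero. For large $k$,
$$d_k\le\tfrac12d_{k-1}+3\sqrt{20K}\,e^{-1/(384d_k)}\le\tfrac12d_{k-1}+d_k^2 .$$
So eventually $d_k\le\frac23d_{k-1}$, and $\sum_kd_k<\infty$. The inequality $2^kd_k\le2^{k-1}d_{k-1}/(1-d_k)$ then shows that $2^kd_k$ is bounded. Thus $Y_*=\sup_RY(R)$ is finite.

Set $\delta=1/(8Y_*)$, and take any $a\in\mathcal D$ with $\rho(a,a_*)<\delta/2$. For each $R$, choose $n$ so large that $\rho(a,a_n)<\delta$ and that Eq. (5) gives $\Delta_{B_R}\ge2\delta$ in the $n$th torus. Inside $B_R$, replace the parameter $a_n$ by $a$. By Lemma 1(ii), the modified system has $\Delta_{B_R}\ge\delta$.

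By Lemma 2(ii), its function $C_x(h)$ has the same Taylor coefficients up to order $R$ as that of the homogeneous torus at $a$. Vitali's theorem shows that $C_x(0)\to C(x;a)$ as $R\to\infty$. Lemma 2(iii) then gives
$$C(x;a)\le100\,\delta^{-2}e^{-\delta|x|/24}.$$
So $\xi(a)\le24/\delta$ for every $a\in\mathcal D$ near $a_*$. This contradicts the divergence of $\xi$ proved above.

(e) Differentiating Eq. (7) at $h=0$ gives
$$\chi_L=\sum_l\frac{\nu_l}{4\sin^2(y_l/2)},\qquad\frac{3\langle M^2\rangle^2-\langle M^4\rangle}N=\sum_l\frac{\nu_l\,(2+\cos y_l)}{8\sin^4(y_l/2)} .$$
The second sum lies between $0$ and $7\chi_L/\Delta_L^2$. Since $\chi_L\ge1$ by Lemma 1(i), the claim follows. ∎

**Corollary.** *For the states $e^{\kappa\sum_v(S_v^z)^2}|\mathrm{AKLT}\rangle$ there is a $\kappa_c\in(0,\infty)$ with the following properties.*

1. *The $S^z$ correlations decay exponentially for $0\le\kappa<\kappa_c$, and there is long-range order for large $\kappa$.*
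2. *The correlation length satisfies $\xi\ge c\,(\kappa_c-\kappa)^{-1/2}$ as $\kappa\uparrow\kappa_c$, for some $c>0$.*
3. *The susceptibility $\chi_L(\kappa_c)$ tends to infinity with $L$.*
4. *The limit of $\langle(S^z_0)^2\rangle$ is continuous at every $\kappa>0$, including $\kappa_c$.*

*Proof.* Let $\kappa_c$ be the first zero of $\Delta$ along this line. It is positive and finite by Theorem 3(a,b), because $t/u=4e^{6\kappa}$. The line lies in $\mathcal W^\circ$ for $\kappa>0$, so $\alpha$ and $\beta$ are smooth in $\kappa$ there. Now apply Theorems 2 and 3. ∎

The transition on this line was located numerically at about $\kappa=0.0447$ in Ref. [5]. That value plays no role in the proofs.

## V. Summary and Discussion

We have shown that, within the wedge $\mathcal W$, the deformed AKLT states leave the AKLT phase through a second-order transition. There is no latent heat in $\mathcal W^\circ$, and the correlation length and susceptibility diverge. The proofs rest on the fact that deformations and imaginary fields are translations of the same zero-free function $F$. Inequality (6) for this function takes the place of the usual correlation inequalities.

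The results also put part of the scaling procedure of Ref. [6] on a rigorous footing. By Theorem 3(e), the Binder ratio in $\mathcal W$ never develops the growing peak that signals phase coexistence. Also, consider crossing points at which $U_2$ stays below a constant smaller than 3. Along them $\Delta_L\to0$, so by Lemma 1(ii) they cannot accumulate inside the disordered region.

The proof of Theorem 1 applies to any coordination number $n$, with vertex polynomial $\sum_k\binom nk^2a_{|k-n/2|}^2z^k$. On the honeycomb lattice this is $a^2+9z+9z^2+a^2z^3$, so the circle theorem holds on the entire half-line $a\ge\sqrt3$ beyond the AKLT point.

Several numerical findings remain unproved. We obtain $\nu\ge1/2$, not the Ising value $\nu=1$. We do not show that the spontaneous magnetization vanishes at $\kappa_c$, or that order sets in immediately above it. The wedge covers only a short segment of the critical line; at $a_2=\sqrt6$, for example, it contains only the AKLT point. The limit $a_1=0$ and the transition to the XY phase are not treated.

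The proofs in Secs. III and IV do not use the explicit shape of $\mathcal W$ beyond its zero-free structure. A version of Theorem 1 that exploits the geometry of the square lattice is therefore a natural route to the rest of the critical line.

## Appendix: Proof of Lemma 2

(i) Allow different fields $h_x$ with positive real part at the sites of $B$. As a function of $z_0=e^{-h_0}$, the partition function is proportional to $z_0^{-2}\prod_{j=1}^4(1-\gamma_jz_0)$. We have $|\gamma_j|\le1$ by Theorem 1, with Hurwitz's theorem handling the zero field outside $B$. Hence
$$\mu=\frac12\sum_j\frac{1+\gamma_jz_0}{1-\gamma_jz_0}$$
has positive real part.

For a uniform field, $\mu$ is rational in $z$ and equals 2 at $z=0$. It is purely imaginary on $|z|=1$, and its poles are zeros of the partition function. The Herglotz representation gives Eq. (7).

The Schwarz-Pick lemma on a product of half-planes gives $\operatorname{Re}h\sum_{x\in B}|C_x(h)|\le\operatorname{Re}\mu$. Since $1-|z|^2\le2\operatorname{Re}h$, this implies
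$$\sum_{x\in B}|C_x(h)|\le\sum_l\frac{\nu_l}{|1-ze^{iy_l}|^2}\qquad(\operatorname{Re}h\ge0). \tag{A1}$$
At $h=0$ the right side equals $\mu'(0)=\chi_B$. Spin-flip symmetry gives $C_x(-h)=C_x(h)$, and the bounds on $\Omega_\delta$ follow.

(ii) Expand the logarithm of the partition function, with the factor $\prod_{x\in B}z_x^{-2}$ removed, in the variables $z_x$. Setting $z_x=0$ forces $s_x=2$, which fixes all ket and bra spins on the links at $x$. If only the $z_x$ with $x\in S$ are nonzero, the partition function therefore factorizes over the connected components of $S\cup B^c$.

A monomial with support $S$ thus appears in the logarithm only if $S$ lies in one such component. Monomials that contribute to $C_x$ have $0,x\in S$. So $S$ contains a path from $0$ either to $x$ or to the boundary of the box, and the degree is at least $|x|$.

Similarly, a contributing monomial of degree at most $R$ has connected support inside $B_{R-1}$. Its coefficient does not depend on anything outside $B_R$.

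(iii) For $\delta\le1$ we have $|1-e^{iy_l}|\ge0.95\,\delta$, which gives $\chi_B\le5/\delta^2$. Let
$$\Theta(h)=\sum_{x\in B,\ |x|\ge r}C_x(h),$$
which is $O(z^r)$ by part (ii). We may take $r$ to be an integer.

If $|h|\le\delta/2$ and $\operatorname{Re}h\ge0$, then $|1-z|\le\delta/2$, and so $|1-ze^{iy_l}|\ge\frac13|1-e^{iy_l}|$. By Eq. (A1) and evenness,
$$|\Theta(h)|\le9\chi_B\qquad(|h|\le\delta/2).$$

On the line $\operatorname{Re}h=\delta/8$, both $|1-z|$ and $|1-ze^{iy_l}|$ are at least $d=1-e^{-\delta/8}$. Hence
$$|1-e^{iy_l}|\le|1-ze^{iy_l}|+|1-z|\le\frac2d\,|1-z|\,|1-ze^{iy_l}|,$$
and Eq. (A1) gives $|\Theta|\le4\chi_B|1-z|^2/d^2$ on this line.

Apply the maximum principle to $\Theta/[z^r(1-z)^2]$ on $|z|\le e^{-\delta/8}$. Using $d\ge0.93\,\delta/8$, we find
$$|\Theta(h)|\le75\,\chi_B\,e^{-r\delta/8}\qquad(|h|=\delta/2,\ \operatorname{Re}h\ge\delta/4).$$
This arc is one third of the circle $|h|=\delta/2$. Subharmonicity of $\log|\Theta|$ gives
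$$\Theta(0)\le(75\cdot9^2)^{1/3}\chi_B\,e^{-r\delta/24}\le20\,\chi_B\,e^{-r\delta/24}.\qquad∎$$
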